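\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\K}{\mathrm{K3}^{[4]}}
\newcommand{\Kum}{\mathrm{Kum}^4}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\so}{\mathfrak{so}}

\begin{document}
\title{CLASSIFICATION OF LAGRANGIAN EMBEDDINGS OF CUBIC FOURFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the embeddings of an arbitrary smooth cubic fourfold into holomorphic symplectic eightfolds of the known deformation types. There is no embedding into an eightfold of generalized Kummer type. The embeddings into eightfolds of $\K$-type form a finite non-empty set, which we describe by an explicit hyperplane arrangement. The embedding is unique if and only if the cubic contains at most one plane and lies on none of the Hassett divisors $\mathcal{C}_{12}$, $\mathcal{C}_{14}$, $\mathcal{C}_{18}$.
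\end{abstract}
\maketitle

\section{INTRODUCTION}

\subsection{Motivation and results}
Lehn, Lehn, Sorger and van Straten \cite{LLSS} realized every cubic fourfold without planes as a Lagrangian submanifold of a holomorphic symplectic eightfold, which is of $\K$-type by Addington and Lehn \cite{AL}. Ouchi \cite{Ou} obtained such an embedding for a very general cubic fourfold containing a plane. In this paper we remove the assumptions on the cubic and determine \emph{all} of its embeddings into eightfolds of known type. Two embeddings $j\colon X\to M$ and $j'\colon X\to M'$ are called isomorphic if $j'=g\circ j$ for an isomorphism $g\colon M\to M'$. Every embedding is Lagrangian, because $H^{2,0}(X)=0$.

Let $X$ be a cubic fourfold with hyperplane class $h$, and put $A(X):=H^{2,2}(X,\Z)$. For $\tau\in A(X)$ let $d(\tau):=3\tau^2-(\tau\cdot h^2)^2$. Consider the ball
\[ \mathbb{B}_X:=\{\eta\in A(X)_\R \mid \eta\cdot h^2=0,\ \eta^2<2\}. \]
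A \emph{wall} in $\mathbb{B}_X$ is a hyperplane $\{\eta\cdot\tau=a\}$, where $a\in\Z$ and $\tau\in A(X)$ satisfy
\begin{equation}\label{wall}
3a^2<2d(\tau)\le 3a^2+21 .
\end{equation}
We call the wall \emph{passable} if
\begin{equation}\label{passable}
(|a|,d(\tau))\in\{(0,8),\ (1,12),\ (2,14),\ (3,18)\}.
\end{equation}
The other walls miss the origin. Let $\Pi_X$ be the connected component of their complement which contains the origin. The passable walls are finite in number, so they cut $\Pi_X$ into finitely many open \emph{chambers}.

\begin{thm}\label{mainthm}
Let $X$ be any smooth cubic fourfold.
\begin{itemize}
\item[\rm(1)] The isomorphism classes of embeddings of $X$ into manifolds of $\K$-type are in bijection with the chambers of $\Pi_X$ modulo $\eta\mapsto-\eta$. In particular, they form a finite non-empty set. The eightfolds are projective, and the ample cone of each of them is the cone over the corresponding chamber.
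\item[\rm(2)] No manifold of $\Kum$-type contains $X$.
\end{itemize}
\end{thm}

\begin{cor}\label{unique}
The embedding of $X$ into a manifold of $\K$-type is unique if and only if $X$ contains at most one plane and $X\notin\mathcal{C}_{12}\cup\mathcal{C}_{14}\cup\mathcal{C}_{18}$. If $A(X)$ has rank two and discriminant $d$, there are exactly two embeddings for $d=12,14,18$ and exactly one otherwise.
\end{cor}

Thus Ouchi's eightfold is the only one of known type containing a very general cubic with a plane. We also find all cubic fourfolds in a given manifold of $\K$-type (Proposition \ref{main}).

We do not prove that an eightfold containing a cubic fourfold must be of $\K$-type. For a deformation type other than the two known ones, we only show that such an eightfold is projective and that the class of a line has positive square (Proposition \ref{positive}).

\subsection{Background}
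For a cubic without planes, Li, Pertusi and Zhao \cite{LPZ} identified the eightfold of \cite{LLSS} with a moduli space of Bridgeland stable objects. Its period was computed there and by Addington and Giovenzana \cite{AG}. Flapan, Macr\`i, O'Grady and Sacc\`a \cite{FMOS} studied the cubic as a fixed component of an antisymplectic involution. These works concern the eightfold of \cite{LLSS}. We start instead from an arbitrary embedding, and we use the theorems of \cite{LLSS} and \cite{Ou} as input.

Several of our tools come from earlier work. The computation of a Lagrangian class from Fujiki constants follows Harvey, Hassett and Tschinkel \cite{HHT} and Bakker and Jorza \cite{BJ}, who treated projective spaces. We combine it with the theory of atomic classes of Beckmann \cite{Be} and Markman \cite{Ma24}. Lemma \ref{vanish} strengthens, for cubic fourfolds, the vanishing of $H^0(\Sym^kT_X)$ due to H\"oring, Liu and Shao \cite{HLS}.

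\subsection{Strategy for Theorem \ref{mainthm}}
Let $X\subset M$ with $M$ of $\K$-type, and let $\ell$ be the class of a line in $X$. We first show that $L:=2\ell$ is a divisor class of square $2$, and we express $[X]$ in terms of $L$. The exceptional locus of a flop always meets $X$ properly, so this expression decides which flops miss $X$. The answer is the list (\ref{passable}).

Next, we show that $X$ is a connected component of the base locus of a linear system in $|L|$. Hence $X$ meets no curve of non-positive $L$-degree, and $M$ is joined to a model on which $L$ is nef by flops that miss $X$.

Finally, we construct $X$ inside every admissible model on which $L$ is nef. By \cite{LLSS} and \cite{Ou} this can be done outside codimension two in the deformation space. Mumford's theorem on zero-cycles lets us extend the map over the remaining locus, and the Poisson bracket shows that the extension is an embedding.

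\subsection*{Construction of this paper}
Section 2 collects the results that we quote. In Section 3 we state the main proposition and deduce Theorem \ref{mainthm}(1) and Corollary \ref{unique} from it. Section 4 contains the vanishing lemma. In Section 5 we compute $[X]$ and prove Theorem \ref{mainthm}(2). The main proposition is proved in Sections 6 and 7.

\subsection*{Notation}
The ground field is $\C$ and all cubic fourfolds are smooth. An \emph{eightfold} is a simply connected compact K\"ahler manifold $M$ of dimension $8$ such that $H^{2,0}(M)$ is spanned by a symplectic form $\sigma$. We use the Beauville--Bogomolov form $q$ to regard $H_2(M,\Z)$ as the dual lattice of $H^2(M,\Z)$ inside $H^2(M,\Q)$. The class dual to $q$ is $\theta\in H^4(M,\Q)$, and $c_i:=c_i(T_M)$. For $\tau\in A(X)$, we denote by $\delta_\tau$ its projection to $(h^2)^\perp$, so that $d(\tau)=3\delta_\tau^2$.

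\section{PRELIMINARY}

\subsection{Cohomology of eightfolds}
Let $\gamma\in H^{16-4k}(M,\Q)$ be a polynomial in $\theta$ and the Chern classes. By Fujiki's theorem there is a constant $\kappa(\gamma)$ with
\begin{equation}\label{fujiki}
\int_M\gamma\,x^{2k}=(2k-1)!!\,\kappa(\gamma)\,q(x)^k\qquad(x\in H^2(M,\C)).
\end{equation}
For $k\ge1$ we have $\kappa(\theta\gamma)=(b_2+2k-2)\kappa(\gamma)$ (\cite{BS}, Section 2). We need the following values of $\kappa$.
{\small
\[
\begin{array}{c|c|ccccccccc}
 & b_2 & 1 & c_2 & c_2^2 & c_4 & c_2^3 & c_2c_4 & c_2^4 & c_2^2c_4 & c_4^2\\ \hline
\K & 23 & 1 & 42 & 1644 & 672 & 59640 & 24360 & 1992240 & 813240 & 332730\\
\Kum & 7 & 5 & 150 & 3900 & 1200 & 85000 & 25000 & 1470000 & 405000 & 111750
\end{array}
\]}%
The first row is from \cite{BJ}, Section 2. The Chern numbers in the second row are from \cite{NW02}. Its other entries follow by comparing coefficients in the formulas
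\[ \int\mathrm{td}\cdot e^x=5\binom{q(x)/2+4}{4},\qquad \int\mathrm{td}^{1/2}e^x=\frac5{24}\Bigl(\frac{q(x)}2+\frac54\Bigr)^4 \]
of \cite{NW03}. Here the terms linear in $q(x)$ give
\[ \kappa(10c_2^3-9c_2c_4+2c_6)=630000,\qquad \kappa(31c_2^3-44c_2c_4+16c_6)=1575000, \]
and $\kappa(c_6)=2500$ by \cite{COT}, Section 4.

The Looijenga--Lunts--Verbitsky algebra $\mathfrak{g}=\so(H^2(M,\R)\oplus U)$, where $U$ is a hyperbolic plane, acts on $H^*(M,\R)$. By \cite{GKLR}, Section 3, the even cohomology decomposes as follows:
\begin{equation}\label{llv}
\begin{aligned}
\K&:\quad V_{(4)}\oplus V_{(2,1)}\oplus V_{(2)}\oplus\R,\\
\Kum&:\quad V_{(4)}\oplus V_{(2,1)}\oplus V_{(2)}\oplus V_{(1,1,1)}\oplus V_{(1,1)}\oplus\R^{625}.
\end{aligned}
\end{equation}
Let $\cS$ be the sum of the summands of the form $V_{(k)}$, including the trivial ones. It is orthogonal to the other summands. By the branching rule, $\cS$ contains every class which is annihilated by the stabilizer in $\mathfrak{g}$ of a non-isotropic vector. The class $\mathrm{td}^{1/2}$ has this property (\cite{Be}, \cite{Ma24}). Hence $c_2$ and $7c_2^2-4c_4$ lie in $\cS$.

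\subsection{Birational geometry in $\K$-type}
Let $M$ be projective of $\K$-type. The discriminant group of $H^2(M,\Z)$ is $\Z/6$, and $\chi(L)=\binom{q(L)/2+5}{4}$ for a line bundle $L$. A \emph{wall class} is a primitive class $R\in H_2(M,\Z)$ of type $(1,1)$ with $-7/2\le q(R)<0$. The hyperplanes $R^\perp$ form a locally finite arrangement in the positive cone of $\mathrm{NS}(M)_\R$, and the ample cone is one of its chambers (\cite{BHT}, Theorem 1). We call $R$ \emph{positive} if it is positive on the ample cone. We call it \emph{extremal} if, in addition, it defines a facet of that cone.

\begin{thm}[\cite{Hu99}, \cite{Ve}, \cite{Ma11}]\label{torelli}
A Hodge isometry between the second integral cohomology groups of two manifolds of $\K$-type is induced by an isomorphism if it maps some K\"ahler class to a K\"ahler class. Every point of the period domain is a period. In the projective case, every chamber of the positive cone is mapped by some Hodge isometry onto the ample cone of a manifold of $\K$-type.
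\end{thm}

No parallel transport condition appears here because $4-1$ is a prime power (\cite{Ma11}, Section 9).

\begin{thm}[\cite{BM}, \cite{HT}, \cite{BL}]\label{rays}
Let $R$ be an extremal wall class, and let $E$ be the exceptional locus of its contraction.
\begin{itemize}
\item[\rm(a)] If $q(R)\in\{-2,-\frac16,-\frac23\}$, then $E$ contains a divisor whose class is a positive multiple of $R$.
\item[\rm(b)] Otherwise $E$ is a smooth $\PP^r$-bundle over a symplectic manifold $B$ of dimension $8-2r$, where
\[ (q(R),r)\in\{(-\tfrac{13}6,2),\ (-\tfrac32,2),\ (-\tfrac83,3),\ (-\tfrac72,4)\}. \]
A line in a fibre has class $R$, and $E$ deforms along every small deformation of $(M,R)$. The Mukai flop $M^+$ of $E$ is projective of $\K$-type, and its ample cone is the chamber adjacent to that of $M$ along $R^\perp$.
\end{itemize}
\end{thm}

This list is tabulated in \cite{HT}, Section 5. We recall why $E$ has no smaller strata in (b). By \cite{BL}, the contraction is a locally trivial deformation of a wall-crossing contraction for a Mukai vector $v$ with $v^2=6$. By \cite{BM}, Section 14, the strata correspond to decompositions of $v$ into integral classes $v_i=k_iv/6+n_iR$ with $k_i>0$ and $v_i^2\ge-2$. For the four values of $q(R)$ in (b), this forces $n_i=\pm1$, and there is only one decomposition $v=v_1+v_2$.

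\subsection{Cubic fourfolds}
Put $\Lambda_X:=H^4_\prim(X,\Z)$ with the sign of the intersection form reversed, regarded as a Hodge structure of weight two. It is an even lattice of signature $(2,20)$ with discriminant group $\Z/3$, and these properties determine it as a lattice. The Hodge classes in its dual lattice are the $\delta_\tau$ with $\tau\in A(X)$. We always have $d(\tau)\equiv0,2 \bmod 6$.

\begin{thm}[\cite{Vo86}, \cite{La}, \cite{Lo}; see \cite{Hu23}, Chapter 6]\label{cubic}
The following hold.
\begin{itemize}
\item[\rm(a)] Every Hodge isometry $\Lambda_X\to\Lambda_{X'}$ is induced, up to sign, by a unique isomorphism $X\to X'$.
\item[\rm(b)] A point of the period domain comes from a cubic fourfold if and only if the dual lattice has no Hodge class with $d=2$ or $d=6$.
\item[\rm(c)] The pairs $\pm\delta_\tau$ with $d(\tau)=8$ are in bijection with the planes in $X$.
\end{itemize}
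\end{thm}

\begin{thm}\label{known}
Let $Y$ be a cubic fourfold.
\begin{itemize}
\item[\rm(a)] {\rm(\cite{LLSS}, \cite{AL}, \cite{AG})} If $Y$ contains no plane, it embeds into a projective manifold $Z(Y)$ of $\K$-type whose primitive second cohomology is Hodge isometric to $\Lambda_Y$. The blow-up of $Z(Y)$ along $Y$ has a surjective morphism to the Grassmannian of $\PP^3$'s in $\PP^5$. On the exceptional divisor, this morphism sends a hyperplane in $T_yY$ to the corresponding $\PP^3$ through $y$.
\item[\rm(b)] {\rm(\cite{Ou})} If $Y$ contains a plane and $A(Y)$ has rank two, then $Y$ embeds into a manifold of $\K$-type.
\end{itemize}
\end{thm}

The hypothesis in (b) is Ouchi's condition that the associated K3 surface has Picard number one.

\subsection{Cubic fourfolds in eightfolds}\label{deform}
Let $X$ be a cubic fourfold in an eightfold $M$ of any type, and let $\ell\in H_2(M,\Z)$ be the class of a line in $X$. The symplectic form gives $N_{X/M}\simeq\Omega_X$. So $c(T_M|_X)=(1-h^2)^6/(1-9h^2)$, and for $x\in H^2(M,\C)$ we have
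\begin{equation}\label{restr}
x|_X=(x\cdot\ell)h,\qquad \theta|_X=q(\ell)h^2,\qquad c_2|_X=3h^2,\qquad c_4|_X=42h^4 .
\end{equation}
Let $\cM\to\Delta$ be the universal deformation of $M$ along which $\ell$ stays of type $(1,1)$, where $\Delta$ is a small polydisc. By Voisin's stability theorem \cite{Vo92} and $H^0(N_{X/M})=0$, the submanifold $X$ extends uniquely to a smooth family $\cX\subset\cM$ over $\Delta$. Its fibres $X_t$ are cubic fourfolds. For very general $t$ we have $\mathrm{NS}(M_t)_\Q=\Q\ell$.

\section{FORMULATION OF THE MAIN PROPOSITION}

\begin{dfn}
Let $M$ be projective of $\K$-type. A class $L\in\mathrm{NS}(M)$ in the positive cone is \emph{admissible} if $q(L)=2$, if $L/2\in H_2(M,\Z)$, and if every positive wall class $R$ with $L\cdot R\le0$ satisfies
\begin{equation}\label{list}
(|L\cdot R|,q(R))\in\{(0,-\tfrac83),\ (1,-\tfrac72),\ (2,-\tfrac83),\ (3,-\tfrac32)\}.
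\end{equation}
\end{dfn}

The first two conditions give $L\cdot(L/2)=1$. So $H^2(M,\Z)=\Z L\oplus L^\perp$, and $L^\perp$ is isometric to the lattice of a cubic fourfold.

\begin{prop}\label{main}
Let $M$ be a manifold of $\K$-type.
\begin{itemize}
\item[\rm(a)] If $X\subset M$ is a cubic fourfold, then $M$ is projective and $L_X:=2\ell$ is admissible.
\item[\rm(b)] The submanifold $X$ is determined by $L_X$. There is a Hodge isometry $\varphi\colon\Lambda_X\to L_X^\perp$ which stays Hodge on all small deformations of the pair $(M,X)$, and it is unique up to sign.
\item[\rm(c)] If $M$ is projective, every admissible class is of the form $L_X$.
\end{itemize}
Hence the cubic fourfolds in $M$ are in bijection with the admissible classes.
\end{prop}

\begin{proof}[Proof of Theorem \ref{mainthm}(1), assuming Proposition \ref{main}]
Let $j\colon X\to M$ be an embedding, with associated $L$ and $\varphi$. The classes of type $(1,1)$ in $H_2(M,\Z)$ are the $R=a\ell+\varphi(\delta_\tau)$ with $a\in\Z$ and $\tau\in A(X)$. They satisfy
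\[ L\cdot R=a,\qquad q(R)=\frac{a^2}2-\frac{d(\tau)}3,\qquad (L+\varphi(\eta))\cdot R=a-\eta\cdot\tau . \]
So $\eta\mapsto L+\varphi(\eta)$ identifies $\mathbb{B}_X$ with a slice of the positive cone. The inequality $-7/2\le q(R)<0$ becomes (\ref{wall}), and (\ref{list}) becomes (\ref{passable}). By Theorem \ref{cubic}(b), the pairs in (\ref{passable}) give primitive classes $R$, and every wall through the origin is passable. Admissibility of $L$ says exactly that the ample cone corresponds to a chamber of $\Pi_X$. Since $\varphi$ is unique up to sign, so is this chamber.

Suppose that $j$ and $j'$ give the same chamber up to sign. By Theorem \ref{torelli} there is an isomorphism $g\colon M\to M'$ with $g_*L=L'$ and $g_*\varphi=\pm\varphi'$. By Proposition \ref{main}(b), $g$ maps $j(X)$ onto $j'(X)$, and the automorphism $j'^{-1}gj$ of $X$ acts by $\pm1$ on $\Lambda_X$. It is the identity by Theorem \ref{cubic}(a).

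Conversely, take a chamber of $\Pi_X$. The lattice $\Z L\oplus\Lambda_X$ with $q(L)=2$ is the $\K$ lattice, as the eightfolds $Z(Y)$ show. By Theorem \ref{torelli} there are a projective $M$ and a Hodge isometry $\psi\colon\Z L\oplus\Lambda_X\to H^2(M,\Z)$ which sends the cone over this chamber to the ample cone. Then $\psi(L)$ is admissible, so it comes from a cubic $X'\subset M$ with an isometry $\varphi'$. Theorem \ref{cubic}(a), applied to $\varphi'^{-1}\psi|_{\Lambda_X}$, gives an isomorphism $X\to X'$. The resulting embedding has the given chamber.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unique}]
If $X$ has at most one plane and lies on none of the three divisors, there is at most one passable wall, and it contains the origin. So there is one chamber up to sign. If $X$ has two planes, at least four chambers touch the origin, and the embedding is not unique.

Now let $X$ have at most one plane, and choose $\tau$ with $d(\tau)\in\{12,14,18\}$ as small as possible. Let $\eta$ be the point of the corresponding passable wall nearest to the origin. In the three cases,
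\[ \eta=\tfrac14\delta_\tau,\ \tfrac37\delta_\tau,\ \tfrac12\delta_\tau,\qquad \eta^2=\tfrac14,\ \tfrac67,\ \tfrac32 . \]
We claim that $\eta\in\Pi_X$. Then some chamber does not touch the origin, and the embedding is not unique.

Otherwise $\eta\cdot\tau'\ge a>0$ for a wall $(a,\tau')$ which is not passable. Its squared distance $3a^2/d(\tau')$ from the origin is at most $\eta^2\le3/2$. By (\ref{wall}), the pair $(a,d(\tau'))$ is one of
\[ (1,8),\ (2,12),\ (3,24),\ (3,20),\ (2,8),\ (4,32), \]
with squared distances $\frac38,1,\frac98,\frac{27}{20},\frac32,\frac32$. This excludes $d(\tau)=12$. Since $d(\tau)\ne d(\tau')$, Theorem \ref{cubic}(b) gives
\[ 8\le d(\tau-\tau')=d(\tau)+d(\tau')-6\,\delta_\tau\cdot\delta_{\tau'}. \]
If $d(\tau)=14$, the pair is $(1,8)$ and $d(\tau-\tau')\le8$. If $d(\tau)=18$, then $d(\tau-\tau')\le18+d(\tau')-12a$. This bound is $14$ for the pair $(1,8)$ and at most $6$ for the others. By the minimality of $d(\tau)$, we get $d(\tau')=d(\tau-\tau')=8$ in both cases. As there is only one plane, $\delta_\tau-\delta_{\tau'}=\pm\delta_{\tau'}$. So $d(\tau)\in\{0,32\}$, a contradiction.

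If $A(X)$ has rank two and $d\in\{12,14,18\}$, the interval $\Pi_X$ is cut at the two points $\pm\eta$. This gives three chambers, hence two embeddings. For other $d$ the first case applies.
\end{proof}

\section{SYMMETRIC POWERS OF THE TANGENT BUNDLE}

\begin{lem}\label{vanish}
Let $X$ be a cubic fourfold. Then $T_X(1)$ is globally generated, $h^0(T_X(1))=15$, and $H^0(X,(\Sym^kT_X)(1))=0$ for all $k\ge2$.
\end{lem}
\begin{proof}
Write $X=\{f=0\}\subset\PP(V)$. By the Euler and normal sequences, $H^0(T_X(1))$ is the space of quadratic syzygies of the regular sequence $\partial_0f,\dots,\partial_5f$. It has the basis $(\partial_sf)\partial_t-(\partial_tf)\partial_s$, $s<t$, and these fields span every tangent space.

For $a=(a_1,a_2,a_3)\in V^3$ put $Q_l:=\sum_sa_l^s\,\partial_sf(x)$. Consider the smooth variety
\[ I:=\{(x,a)\in(V\setminus0)\times V^3\mid f=Q_1=Q_2=Q_3=0\}. \]
The fibre of $T_X(-1)$ at $[x]$ is $\ker(df_x)/\C x$, and $T_X\simeq\bigwedge^3(T_X(-1))^\vee$. We evaluate a section of $(\Sym^kT_X)(1)$ on $a_1\wedge a_2\wedge a_3$. This gives a function $\Phi$ on $I$ which determines the section. It has degree $1$ in $x$ and degree $k$ in each $a_i$, and it is annihilated by the vector fields
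\[ D_i:=\sum_sx^s\frac{\partial}{\partial a_i^s},\qquad G_{mi}:=\sum_sa_m^s\frac{\partial}{\partial a_i^s}\quad(m\ne i). \]

Let $W\subset V^3$ be the open set where $f,Q_1,Q_2,Q_3$ is a regular sequence. Its complement has codimension at least two. Indeed, the gradient map of $f$ is finite. So an independent triple lies outside $W$ only if the plane $\langle a_1,a_2,a_3\rangle^\perp$ is contained in the dual hypersurface $X^\vee$. Such planes do not form a divisor in the Grassmannian, since a divisor meets the family of planes through a point outside $X^\vee$.

For $a\in W$ the four equations define a complete intersection curve, on which $H^0(\cO(1))=V^\vee$. Hence $\Phi$ is the restriction of a unique polynomial which is linear in $x$. We denote it again by $\Phi$. By uniqueness it has the same degrees and satisfies $G_{mi}\Phi=0$. The polynomial $D_i\Phi$ is quadratic in $x$ and vanishes on $I$. So
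\begin{equation}\label{killing}
D_i\Phi=\sum_lA_{il}Q_l ,
\end{equation}
where the $A_{il}$ are regular on $W$ and hence are polynomials in $a$.

Fix $i,l$ and choose $m\notin\{i,l\}$. Then $A_{il}$ has degree $k$ in $a_m$. We have $D_mD_i\Phi=D_iD_m\Phi$ and $D_uQ_v=3\delta_{uv}f$. A regular sequence of degrees $2,2,2,3$ has no syzygy of degree $3$. Therefore $D_mA_{il}=D_iA_{ml}$, and the substitution $x=a_m$ gives
\[ kA_{il}=G_{mi}A_{ml}. \]
On the other hand $[G_{mi},D_m]=-D_i$, so $G_{mi}D_m\Phi=-D_i\Phi$. Comparing the coefficients of $Q_l$ by means of (\ref{killing}), we get
\[ G_{mi}A_{ml}=-A_{il}. \]
Hence every $A_{il}$ vanishes, and $D_1\Phi=0$ identically. Thus $\Phi$ is annihilated by the raising operator of the $\mathfrak{sl}_2$ acting on the pair $(x,a_1)$. Its weight $1-k$ is negative, so $\Phi=0$.
\end{proof}

\begin{prop}\label{positive}
Let $M$ be an eightfold of any deformation type containing a cubic fourfold $X$. Then $q(\ell)>0$ and $M$ is projective.
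\end{prop}
\begin{proof}
The second claim follows from the first by Huybrechts' criterion \cite{Hu99}. For the first, we may assume that $\mathrm{NS}(M)_\Q=\Q\ell$ by Section \ref{deform}.

A general line $C\subset X$ has $T_X|_C=\cO(2)\oplus\cO(1)\oplus\cO^2$. So $H^0(N_{C/M})$ has dimension $6$ and surjects onto $H^0(\Omega_X|_C)$. A rational curve in $M$ moves in a family of dimension at least $6$ (\cite{AV}, Section 4). Hence the Douady space is smooth at $C$. Its component through $C$ sweeps out an irreducible subvariety $D$ with $X\subset D\ne M$.

The lines of $X$ through a general point $x$ form a smooth curve of type $(2,3)$ in $\PP(T_xX)$. Its tangent line at $[C]$ is given by $\cO(2)\oplus\cO(1)$. The values at $x$ of the sections of $\Omega_X|_C$ are the covectors vanishing on this tangent line, and they lie in the normal cone of $X$ in $D$. So the fibre of the normal cone at $x$ contains the cone over the dual surface of the curve. It follows that $\dim D\ge4+3$, so $D$ is a divisor.

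The leading term of the equation of $D$ along $X$ is a non-zero section of $(\Sym^\mu T_X)(D\cdot\ell)$ for some $\mu\ge1$. Lemma \ref{vanish}, applied to its square, shows that $D\cdot\ell>0$. Both $[D]$ and $\ell$ pair positively with K\"ahler classes, so $[D]$ is a positive multiple of $\ell$. Hence $q(\ell)>0$.
\end{proof}

\section{THE COHOMOLOGY CLASS OF A LAGRANGIAN CUBIC}

Let $X\subset M$ be a cubic fourfold in an eightfold. By (\ref{restr}), the class $[X]$ is annihilated by multiplication by every $x\in\ell^\perp$. It has middle degree, so it is also annihilated by the dual Lefschetz operators of the non-isotropic $x\in\ell^\perp$. These operators generate $\so(\ell^\perp\oplus U)$, and $q(\ell)\ne0$. Hence
\begin{equation}\label{atomic}
[X]\in\cS,\quad\text{and $[X]$ is invariant under }\so(\ell^\perp).
\end{equation}
This is the atomicity of \cite{Be} and \cite{Ma24}. By Section 2.1, the Gram matrices of $(\theta^2,\theta c_2,c_2^2,c_4)$ in $\K$-type and in $\Kum$-type are respectively
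{\footnotesize
\[
\begin{pmatrix}
450225&652050&945300&386400\\
652050&945300&1371720&560280\\
945300&1371720&1992240&813240\\
386400&560280&813240&332730
\end{pmatrix},\quad
\begin{pmatrix}
45045&103950&245700&75600\\
103950&245700&595000&175000\\
245700&595000&1470000&405000\\
75600&175000&405000&111750
\end{pmatrix}.
\]}

\begin{proof}[Proof of Theorem \ref{mainthm}(2)]
Suppose that $M$ is of $\Kum$-type. The translation group $\Gamma=(\Z/5)^4$ acts on $H^*(M,\R)$, commutes with $\mathfrak g$, and fixes $H^2$ and the Chern classes. The non-invariant part of the cohomology has dimension $624$ and lies in $H^8$ \cite{GS}, so it is a trivial $\mathfrak g$-module. By (\ref{llv}), we get $\cS^\Gamma=V_{(4)}\oplus V_{(2)}\oplus\R$.

Let $J\subset\cS^\Gamma$ be the space of $\so(H^2)$-invariant classes of degree $8$. It has dimension $3$, and the intersection form on it is non-degenerate. It contains $\theta^2$, $\theta c_2$ and $7c_2^2-4c_4$. By the second Gram matrix, these three classes are independent and are orthogonal to
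\[ \xi:=180\theta^2-180\theta c_2+37c_2^2+20c_4 . \]
The projection of $\xi$ to $\cS$ lies in $J$ and is orthogonal to $J$, so it vanishes. Now (\ref{atomic}) gives $\int_X\xi=0$. By (\ref{restr}) this reads
\[ 180\,q(\ell)^2-540\,q(\ell)+1173=0, \]
which has no real solution.
\end{proof}

From now on $M$ is of $\K$-type.

\begin{prop}\label{class}
We have $q(\ell)=1/2$, and $L:=2\ell$ lies in $H^2(M,\Z)$. Moreover $128[X]=P(L)$, where
\[ P(z):=z^4+(66c_2-96\theta)z^2+\tfrac45\bigl(475\theta^2-673\theta c_2+238c_2^2\bigr). \]
\end{prop}
\begin{proof}
The $\so(H^2)$-invariant parts of $H^4$ and $H^8$ have dimensions $2$ and $3$ \cite{BJ}. By the first Gram matrix they have the bases $\theta,c_2$ and $\theta^2,\theta c_2,c_2^2$, and
\[ 60\theta^2-84\theta c_2+31c_2^2-4c_4=0 . \]
Restriction to $X$ gives $60q(\ell)^2-84q(\ell)+111=0$. So $q(\ell)$ is $1/2$ or $37/10$. Since $6q(\ell)\in\Z$, it is $1/2$. The element $k$ of the discriminant group $\Z/6$ has square $-k^2/6$ modulo $2$. Hence $\ell$ has class $3$, and $2\ell$ is integral.

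By (\ref{atomic}) and (\ref{llv}) we have $[X]\in V_{(4)}\oplus V_{(2)}\oplus\R$. The module $V_{(4)}$ is the algebra generated by $H^2$, and $V_{(2)}$ is generated over it by an invariant class of degree $4$. By invariance under $\so(L^\perp)$ we can write
\[ 128[X]=\alpha L^4+uL^2+w,\qquad u\in\langle\theta,c_2\rangle,\quad w\in\langle\theta^2,\theta c_2,c_2^2\rangle . \]
We pair both sides with $x^4$, $c_2x^2$ and $c_2^2$, using (\ref{restr}) and the polarized form of (\ref{fujiki}). With $y:=q(x,L)$ and $q:=q(x)$, we obtain
\begin{align*}
24y^4&=\alpha(24y^4+144y^2q+36q^2)+\kappa(u)(12y^2q+6q^2)+3\kappa(w)q^2,\\
288y^2&=42\alpha(24y^2+12q)+\kappa(uc_2)(2y^2+2q)+\kappa(wc_2)q,\\
3456&=12\cdot1644\,\alpha+2\kappa(uc_2^2)+\kappa(wc_2^2).
\end{align*}
Hence $\alpha=1$, $\kappa(u)=-12$ and $\kappa(uc_2)=-360$, which gives $u=66c_2-96\theta$. Then $\kappa(w)=12$, $\kappa(wc_2)=216$ and $\kappa(wc_2^2)=2448$. The stated constant term is the unique solution of these three equations.
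\end{proof}

\begin{prop}\label{disjoint}
Let $R$ and $E$ be as in Theorem \ref{rays}(b). Then $X\cap E=\emptyset$ if and only if $R$ satisfies {\rm(\ref{list})}.
\end{prop}
\begin{proof}
Let $\rho\colon E\to B$ be the $\PP^r$-bundle and put $m:=4-r$. Then $\dim B=2m$ and $\sigma|_E=\rho^*\sigma_B$ for a symplectic form $\sigma_B$. The classes $R$ and $\ell$ are not proportional, so no curve in $X$ lies in a fibre of $\rho$. Thus $X\cap E\to B$ is finite. Its image is isotropic, since $\sigma|_X=0$. Hence $\dim(X\cap E)\le m$, which is the expected dimension. As $L|_X$ is ample, $X\cap E$ is empty if and only if $\int_E[X]L^m=0$.

This number is topological. To compute it, deform $(M,E)$ so that $\sigma\cdot\ell\ne0$. Write $L=L'+\bar\epsilon\sigma+\epsilon\bar\sigma$ with $L'$ of type $(1,1)$ and $\epsilon\ne0$. By (\ref{restr}) we have $[X]\sigma=(\sigma\cdot\ell)[X]L$. Using $\sigma^{m+1}|_E=0$ and comparing Hodge types, we find
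\begin{align*}
128(\sigma\cdot\ell)^m\int_E[X]L^m&=\int_EP(L)\sigma^m=\frac{\epsilon^m}{m!}\int_EP^{(m)}(L')(\sigma\bar\sigma)^m\\
&=\frac{\epsilon^m}{m!}\int_B(\sigma_B\bar\sigma_B)^m\cdot\int_{\PP^r}P^{(m)}(L).
\end{align*}
So we must decide when the last factor vanishes.

Let $H$ be the hyperplane class of a fibre $\PP^r$, and let $a:=L\cdot R$. The normal bundle of $E$ restricts to $\Omega_{\PP^r}$. Hence $L$, $\theta$ and $c_2$ restrict to $aH$, $q(R)H^2$ and $-(r+1)H^2$. We obtain the following values.
\[
\begin{array}{c|cccc}
(q(R),r)&(-\frac{13}6,2)&(-\frac32,2)&(-\frac83,3)&(-\frac72,4)\\[2pt] \hline
\int_{\PP^r}P^{(m)}(L)&12a^2+20&12(a^2-9)&4a(a^2-4)&(a^2-1)(a^2+7)
\end{array}
\]
Their zeros are exactly those listed in (\ref{list}).
\end{proof}

\section{BASE LOCI AND UNIQUENESS}

In this section we prove Proposition \ref{main}(a) and (b). Let $X\subset M$ and $L=L_X$. By Propositions \ref{positive} and \ref{class}, $M$ is projective, $L$ lies in the positive cone, $q(L)=2$ and $L|_X=\cO_X(1)$.

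\begin{lem}\label{general}
If $M$ has Picard number one, then $h^0(L)=15$, the base scheme of $|L|$ is $X$, and $L^\perp$ is Hodge isometric to $\Lambda_X$.
\end{lem}
\begin{proof}
The class $L$ is ample, so $h^0(L)=\chi(L)=15$. By Theorem \ref{cubic}, we have $L^\perp\simeq\Lambda_Y$ for a cubic $Y$ without planes. By Theorems \ref{known}(a) and \ref{torelli}, we may identify $M$ with $Z(Y)$, and then $L=L_Y$.

Let $F$ be the exceptional divisor of the blow-up along $Y$. It is the bundle of lines in $N_{Y/M}\simeq\Omega_Y$, with tautological subbundle $\cO_F(F)$. The $\PP^3$ attached to a point of $F$ has two equations. The first is $df_y$, which spans $\cO_Y(-2)$, and the second spans $\cO_F(F)\otimes\cO_Y(1)$ modulo the first. So the Pl\"ucker class restricts to $h-F|_F$ on $F$. Therefore it equals $L-F$ on the blow-up. The $15$ Pl\"ucker coordinates form a basis of $H^0(L)$ and generate $\cO(L-F)$. Hence the base scheme of $|L|$ is $Y$.

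It remains to prove $X=Y$. By Proposition \ref{class} we have $[X]=[Y]$, so $X\cdot Y=c_4(\Omega_Y)=27$. Suppose that $X\ne Y$. The scheme $N:=X\cap Y$ is cut out on $X$ by sections of $L|_X=\cO_X(1)$, so it is a proper linear section of $X$. By \cite{Fu}, Proposition 6.1,
\[ X\cdot Y=\int_N(1-3h+6h^2-2h^3+9h^4)\cap s(N,X). \]
If $N$ is a complete intersection of $u=1,2,3,4$ hyperplanes in $X$, then $s(N,X)=(1+h)^{-u}\cap[N]$, and the integral is $-36,45,-18,3$. Otherwise $N$ is a plane, a line, a point or empty, and the integral is $3,-4,1,0$. None of these values is $27$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}(b)]
Two cubics with the same class $L$ deform over the same base $\Delta$ (Section \ref{deform}). By Lemma \ref{general}, the two families agree over very general points, so they agree everywhere.

For very general $t\in\Delta$, one of the countably many isometries $\Lambda_X\to L^\perp$ is Hodge at $t$. For a fixed isometry this is a closed analytic condition on $t$. By Baire's theorem, some isometry $\varphi$ is Hodge on all of $\Delta$. Two such isometries differ by an isometry of $L^\perp$ which fixes an open subset of the period domain pointwise, that is, by $\pm1$.
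\end{proof}

\begin{lem}\label{base}
For any pair $X\subset M$, the natural map
\[ H^0(M,I_X\otimes L)\to H^0(X,N_{X/M}^\vee(1))=H^0(X,T_X(1)) \]
is an isomorphism. No irreducible curve $C\subset M$ with $L\cdot C\le0$ meets $X$.
\end{lem}
\begin{proof}
We have $I_X^k/I_X^{k+1}\simeq\Sym^kT_X$. By Lemma \ref{vanish}, a section of $I_X^2\otimes L$ vanishes to all orders along $X$. So the map is injective.

Choose a disc in $\Delta$ through the origin whose very general point has Picard number one. Over this disc the direct image of the extension of $L$ is locally free of rank $15$, and its fibre at the origin injects into $H^0(M,L)$. By Lemma \ref{general}, its sections vanish on $\cX$. Hence $h^0(I_X\otimes L)\ge15$, and the map is bijective.

Since $T_X(1)$ is globally generated, $X$ is a connected component of the common zero locus of $H^0(I_X\otimes L)$. If $C$ meets $X$ and $L\cdot C\le0$, all these sections vanish on $C$. Then $C\subset X$, which contradicts the ampleness of $L|_X$.
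\end{proof}

Let $n(M,L)$ be the number of positive wall classes $R$ with $L\cdot R<0$. It is finite, and it is zero exactly when $L$ is nef. If it is positive, some extremal $R$ has $L\cdot R<0$. When this $R$ is as in Theorem \ref{rays}(b), the flop replaces the positive class $R$ by $-R$ and keeps all other positive classes. So it lowers $n(M,L)$ by one.

\begin{proof}[Proof of Proposition \ref{main}(a)]
We use induction on $n(M,L)$. A wall class with $L\cdot R=0$ is of the form $\varphi(\delta_\tau)$ with $d(\tau)=-3q(R)\le10$. By Theorem \ref{cubic}(b) we have $d(\tau)=8$, so $R$ satisfies (\ref{list}). This settles the case $n(M,L)=0$.

Otherwise let $R$ be extremal with $L\cdot R<0$. By Lemma \ref{base}, its exceptional locus misses $X$. The divisor in Theorem \ref{rays}(a) would have non-zero degree on $\ell$ and so would meet $X$. Hence we are in case (b), and $R$ satisfies (\ref{list}) by Proposition \ref{disjoint}. The flop $M^+$ contains $X$, with the same class $L$. By induction $L$ is admissible on $M^+$, and therefore on $M$.
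\end{proof}

This proof also shows that any pair $X\subset M$ can be flopped, away from $X$, to a pair for which $L_X$ is nef.

\section{CONSTRUCTION OF THE EMBEDDINGS}

In this section we prove Proposition \ref{main}(c). The essential case is the following.

\begin{prop}\label{nef}
If $L$ is admissible and nef on $M$, then $M$ contains a cubic fourfold $X$ with $L_X=L$.
\end{prop}
\begin{proof}
Let $\pi\colon(\cM,\cL)\to\Delta$ be the universal deformation of $(M,L)$, with a relative symplectic form. We shrink the polydisc $\Delta$ whenever necessary. By Kawamata--Viehweg vanishing, the sheaves $\pi_*\cL^k$ for $k\ge1$ are locally free and commute with base change. By the base point free theorem, $\cL$ is the pull-back of a relatively ample line bundle $\bar\cL$ under a bimeromorphic morphism $c\colon\cM\to\bar\cM$ over $\Delta$, with $\bar\cM$ normal. In particular every $L_t$ is nef and big.

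By admissibility and Theorem \ref{cubic}(b), there are a cubic fourfold $X$ and a Hodge isometry $\psi\colon\Lambda_X\to L^\perp$. By the local Torelli theorems, we can regard the universal deformation of $X$ as a family $p\colon\cX\to\Delta$ on which $\psi$ stays Hodge.

Call $t\in\Delta$ \emph{good} if $M_t$ contains a cubic fourfold with class $L_t$. For good $t$, Proposition \ref{main}(b) and Theorem \ref{cubic}(a) give a unique embedding $j_t\colon X_t\to M_t$ with class $L_t$ and isometry $\pm\psi$. By Section \ref{deform}, the good points form an open set, over which $j_t$ varies holomorphically. We show that all points are good.

\smallskip
\emph{Step 1. If $M_t$ has Picard number at most two, then $t$ is good.}
The rank of $A(X_t)$ is at most two. By Theorem \ref{known}, $X_t$ embeds into some $M'$ of $\K$-type. By the end of Section 6, we may assume that its class $L'$ is nef. There is a Hodge isometry $H^2(M',\Z)\to H^2(M_t,\Z)$ sending $L'$ to $L_t$. At most two chambers have $L_t$ in their closure. If there are two, they are exchanged by the Hodge isometry which fixes $L_t$ and is $-1$ on $L_t^\perp$. So we may assume that the ample cones correspond, and Theorem \ref{torelli} gives $(M',L')\simeq(M_t,L_t)$.

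Suppose now that the closed set of points which are not good is non-empty. By Step 1, it is covered by countably many analytic subsets of codimension two. By Baire's theorem, near one of its points it is contained in a single such subset $\Sigma$. We move the origin to this point. Then the origin is not good, and we have an embedding $j\colon\cX^\circ\to\cM$, where $\cX^\circ$ is the part of $\cX$ over $\Delta^\circ:=\Delta\setminus\Sigma$.

\smallskip
\emph{Step 2. The map $j$ is meromorphic on $\cX$.}
Write $j^*\cL=\cO_{\cX}(1)\otimes p^*\mathcal{N}$ for a line bundle $\mathcal N$ on $\Delta^\circ$. Since $h^0(L_t)=15$, Lemma \ref{base} shows that all sections of $L_t$ vanish on $j(X_t)$, and it gives an isomorphism
\[ \pi_*\cL\simeq p_*(T_{\cX/\Delta}(1))\otimes\mathcal N \]
over $\Delta^\circ$. Taking determinants, we see that $\mathcal N^{15}$ is trivial. As $\Delta^\circ$ is simply connected, $\mathcal N$ is trivial. By Hartogs' theorem, the isomorphism extends to an isomorphism
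\begin{equation}\label{fields}
\pi_*\cL\xrightarrow{\ \sim\ }p_*(T_{\cX/\Delta}(1)),\qquad s\mapsto v_s,
\end{equation}
over all of $\Delta$. In the same way, the pull-backs of sections of $\cL^k$ extend to sections of $\cO_{\cX}(k)$. So $c\circ j$ is meromorphic. By Lemma \ref{base}, $c$ is an isomorphism near $j(\cX^\circ)$. Hence $j$ is meromorphic too.

\smallskip
\emph{Step 3. The map $c\circ j$ extends to a finite morphism $\bar\jmath\colon\cX\to\bar\cM$.}
Resolve $j$ by a sequence $\widetilde\cX\to\cX$ of blow-ups with smooth centres. Each blow-up is a projective bundle over its centre and an isomorphism elsewhere. So it does not change $\mathrm{CH}_0\otimes\Q$ of the fibre over the origin. Since $X$ is rationally connected, all points of $\widetilde\cX_0$ have the same class in $\mathrm{CH}_0\otimes\Q$. By Mumford's theorem \cite{Mu}, the image of $\widetilde\cX_0$ in $M$ is isotropic. Thus it has dimension at most $4$.

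Let $\mathcal Y$ be the normalization of the image of $\widetilde\cX$ in $\bar\cM$. Its fibre over the origin has dimension at most $4$, and so do the nearby fibres. Hence $\cX^\circ$ is an open subset of both $\cX$ and $\mathcal Y$, with complements of codimension at least two. The relatively ample line bundles $\cO_\cX(1)$ and $\bar\cL|_{\mathcal Y}$ agree on $\cX^\circ$. Therefore they have the same section algebras over $\Delta$, and $\cX\simeq\mathcal Y$. This gives $\bar\jmath$, with $\bar\jmath^*\bar\cL=\cO_\cX(1)$.

\smallskip
\emph{Step 4. The map $\bar\jmath|_X$ is an immersion, and $c$ is an isomorphism near its image.}
Since $c_*\cO_\cM=\cO_{\bar\cM}$, the relative Poisson bracket descends to $\bar\cM$. Take $x\in X$, put $z:=\bar\jmath(x)$, and trivialize $\bar\cL$ near $z$. A section $s$ of $\pi_*\cL$ becomes a function with $\bar\jmath^*s=0$. With a suitable sign convention, every function $g$ near $z$ satisfies
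\begin{equation}\label{poisson}
\bar\jmath^*\{s,g\}=v_s(\bar\jmath^*g).
\end{equation}
Over $\Delta^\circ$ this is the definition of the isomorphism $N^\vee_{X_t/M_t}\simeq T_{X_t}$, and it holds everywhere by continuity.

By (\ref{fields}) and Lemma \ref{vanish}, there are $s_1,\dots,s_4$ such that the $v_{s_i}$ form a basis of $T_xX$. By (\ref{poisson}), $\bar\jmath$ intertwines their flows with the Hamiltonian flows of the $s_i$ on $\bar\cM$. So the differential of $\bar\jmath|_X$ has constant rank near $x$. The rank is $4$, because $\bar\jmath$ is finite.

Choose functions $g_1,\dots,g_4$ near $z$ which pull back to coordinates on $X$ at $x$. By (\ref{poisson}), we have $\{s_i,s_k\}(z)=0$, and the matrix $(\{s_i,g_k\}(z))$ is invertible. Hence the Hamiltonian vector fields of these eight functions are independent at $z$. Their flows move $z$ in an eight-dimensional subset of the fibre $\bar\cM_0$. These flows lift to $\cM$, so they preserve the set of points over which $c$ is not finite. This set meets $\bar\cM_0$ in dimension less than $8$, because $L$ is big. So it does not contain $z$. By normality, $c$ is an isomorphism over a neighbourhood of $z$.

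\smallskip
\emph{Step 5. Conclusion.}
By Step 4, $j$ extends over the origin, and $j_0\colon X\to M$ is an immersion. The sections of $L$ vanish on $j_0(X)$, and at each point of $j_0(X)$ their differentials span a space of dimension at least $4$. So $j_0(X)$ is locally contained in a smooth fourfold. Thus it is smooth, and $X\to j_0(X)$ is \'etale. Its degree is one, since $\chi(\cO_X)=1$. By continuity, the class of a line is $L/2$. Hence the origin is good, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}(c)]
We use induction on $n(M,L)$. The case $n(M,L)=0$ is Proposition \ref{nef}. Otherwise let $R$ be extremal with $L\cdot R<0$. It satisfies (\ref{list}), so it is as in Theorem \ref{rays}(b). The class $L$ is admissible on the flop $M^+$. By induction, $M^+$ contains a cubic $X$ with $L_X=L$. By Proposition \ref{disjoint}, applied to the extremal class $-R$ of $M^+$, the cubic misses the flopping locus. Hence $X$ embeds into $M$ with the same class.
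\end{proof}

This completes the proofs of Proposition \ref{main} and Theorem \ref{mainthm}.

\end{document}
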